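\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\begin{center}{\Large\bf
CRITICAL DETECTOR EFFICIENCY FOR THE NONLOCALITY OF OPTICAL TOMOGRAMS AND OF GAUSSIAN STATES IN THE PARAMETRIC AMPLIFIER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The efficiency that homodyne detectors need in order to violate a two-party Bell inequality is determined exactly. For every efficiency $\eta>1/2$ there is a multimode state whose optical tomogram, taken at the angles $0$ and $\pi/2$ only, has nonlocal qubit portraits. No events are discarded. This reaches the known bound $1/2$, at and below which all homodyne correlations are local. The problem is also solved when the only shared resource is a supply of copies of a two-mode Gaussian state, and the observers may use local auxiliary states and passive optics. A violation is then possible if and only if the state remains entangled after both modes are amplified with gain $\eta/(2\eta-1)$. For coherent and squeezed vacuum states evolving in the parametric amplifier, the critical efficiency is $(1+\beta)/(1+2\beta)$, where $\beta$ is the instantaneous squeeze parameter.
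\end{abstract}

\section{Introduction}

In the tomographic representation, a state of light is described by the probability distributions of its quadratures~\cite{mancini}. The qubit portrait reduces such a distribution to one bit for each observer, so that Bell inequalities can be applied to it~\cite{chernega,filippov}.

L\'opez-Sald\'ivar {\it et al.}~\cite{source} obtained the tomograms of two-mode Gaussian states evolving in the parametric amplifier. They tested the portraits with the Clauser--Horne--Shimony--Holt (CHSH) inequality and found no violation. Indeed, a positive Wigner function is a local model for all quadrature measurements~\cite{bell}, so some non-Gaussian light is needed.

With non-Gaussian states, homodyne Bell violations exist~\cite{wenger,garcia}, and their tolerance to loss has been studied repeatedly~\cite{etesse,oudot,yang,lopetegui}. Oudot {\it et al.}~\cite{oudot} optimized two-mode states and binnings numerically and reached an efficiency $\eta\approx0.77$. He {\it et al.}~\cite{he} reached $\eta\approx0.69$ in the limit of infinitely many observers. In the other direction, Gaussian measurements with $\eta\le1/2$ are jointly measurable and violate no Bell inequality~\cite{rahimi}; see also~\cite{kwiatkowski}.

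To our knowledge, this gap has remained open. Incompatibility does not settle it, because incompatible measurements need not give two-party nonlocality~\cite{hirsch}, although for qubits they give multipartite nonlocality~\cite{plavala}. The lattice codes of Harrington and Preskill~\cite{harrington} do not settle it either. They correct Gaussian noise of variance below $1/e$, which corresponds to $\eta>e/(e+2)\approx0.576$.

For detectors that merely fail to click, communication complexity provides Bell inequalities that tolerate very low efficiency~\cite{massar,laplante}. Barizien {\it et al.}~\cite{barizien} recently combined Razborov's disjointness bound~\cite{razborov} with an average over unitaries to show that all distillable states are nonlocal in many copies. We use the same combination. Their observers, however, perform ideal filters and projections. An inefficient homodyne detector adds noise to every reading, including those taken on auxiliary modes.

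In this work, we prove that $\eta>1/2$ is sufficient for two observers who only choose between position and momentum in each mode. We then find the necessary and sufficient condition when the shared light consists of copies of a general two-mode Gaussian state. The main new tool is a fixed network in which the local-oscillator phases select any one of many reference states, with a noise independent of their number.

Section~2 collects the facts needed about the amplifier. Section~3 defines the measurements and gives two local models. The Bell inequality and the portraits are constructed in section~4. The critical efficiency is obtained for general states in section~5, and for Gaussian states in section~6. The conclusions follow, and the local bound of the inequality is proved in Appendix~A.

\section{Hamiltonian and Gaussian states of the parametric amplifier}

We take $[q,p]=i$, with vacuum variances $1/2$. The Hamiltonian is
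\[
H=\omega_aa^\dagger a+\omega_bb^\dagger b-k\left(a^\dagger b^\dagger e^{-i\omega t}+ab\,e^{i\omega t}\right).
\]
Put $\Omega=\omega-\omega_a-\omega_b$ and $\nu=\sqrt{\Omega^2/4-k^2}$, which may be imaginary. Inverting the linear invariants of~\cite{source} gives
\begin{equation}
a(t)=e^{-i(\omega_a+\Omega/2)t}\left[\Big(\cos\nu t+\frac{i\Omega}{2\nu}\sin\nu t\Big)a+\frac{ik}{\nu}\sin\nu t\;b^\dagger\right],
\label{heis}
\end{equation}
and the same expression with the modes exchanged.

Let the initial state be the squeezed vacuum $\sqrt{1-\beta_0^2}\sum_j\beta_0^j|j,j\rangle$, with real $\beta_0$, possibly displaced. Coherent states have $\beta_0=0$. Up to local phases the state keeps this form~\cite{source}. Its squeeze parameter is $\beta=\sqrt{\bar n/(\bar n+1)}$, where Eq.~(\ref{heis}) gives
\begin{equation}
\bar n(t)=\frac{1}{1-\beta_0^2}\left[\beta_0^2+\frac{k}{\nu^2}\Big(k(1+\beta_0^2)+\Omega\beta_0\Big)\sin^2\nu t\right].
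\label{nbar}
\end{equation}

\subsection{Covariance matrix}

We order the quadratures as $(q_1,p_1,q_2,p_2)$ and write
\[
\bs=\begin{pmatrix}\bs_1&\bs_{12}\\ \bs_{12}^T&\bs_2\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Every covariance matrix obeys the uncertainty relations $\bs\pm\frac i2(J\oplus J)\ge0$. Simon's criterion~\cite{simon} states that a two-mode Gaussian state is entangled if and only if $\bs+\frac i2\big(J\oplus(-J)\big)$ has a negative eigenvalue. Equivalently,
\begin{equation}
16\det\bs+1<4\left(\det\bs_1+\det\bs_2-2\det\bs_{12}\right).
\label{simon}
\end{equation}

Two channels will be used. The channel $\mathcal N_Y$ displaces a mode by a centered Gaussian random vector with covariance matrix $Y$; it is its own adjoint. The channel $\mathcal A_G$ is the amplifier with a vacuum idler, $a\to\sqrt G\,a+\sqrt{G-1}\,b^\dagger$. The product $\mathcal A_{G_A}\otimes\mathcal A_{G_B}$ changes $\bs$ into
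\begin{equation}
\bs^G=K\bs K+\tfrac12(K^2-I),\qquad K=\sqrt{G_A}\,I\oplus\sqrt{G_B}\,I .
\label{sigmaG}
\end{equation}

\section{Optical tomograms with inefficient detectors}

A homodyne detector of efficiency $\eta$ measures $\sqrt\eta\,X_\theta+\sqrt{1-\eta}\,X_{\rm vac}$, where $X_\theta=q\cos\theta+p\sin\theta$. We divide all readings by $\sqrt\eta$. A reading is then $X_\theta$ plus independent Gaussian noise of variance $\epsilon/2$, where
\[
\epsilon=\frac{1-\eta}{\eta}.
\]
Observers $A$ and $B$ have efficiencies $\eta_A$ and $\eta_B$. The joint density of their readings is the noisy tomogram $\mathcal W(\mathbf X_A,\boldsymbol\theta_A;\mathbf X_B,\boldsymbol\theta_B)$.

A {\it homodyne station} receives finitely many modes. It may add locally prepared auxiliary modes in any state, apply beam splitters and phase shifters, measure modes by homodyne detection, and process the readings classically. Each operation may depend on the setting and on earlier readings. All its detectors have efficiency $\eta$. Active or nonlinear operations on the received light are excluded, since they can compensate for the inefficiency~\cite{leonhardt,paternostro}.

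Correlations are local if they are mixtures of products of response probabilities, each depending on one observer's setting only. Two local models are available.

The first is the known one~\cite{rahimi}. If $\eta\le1/2$, then $\epsilon\ge1$. A reading can be simulated by heterodyne detection, which adds variance $1/2$, followed by classical noise of variance $(\epsilon-1)/2$. Passive optics merely rotates the vector of heterodyne outcomes. The station can thus be simulated by heterodyning its input before the setting is known, and the outcome serves as a hidden variable.

For the second model let $\eta>1/2$ and define
\begin{equation}
G=\frac1{1-\epsilon}=\frac{\eta}{2\eta-1}.
\label{gain}
\end{equation}
An ideal reading taken after $\mathcal A_G$ and divided by $\sqrt G$ has noise variance $(G-1)/(2G)=\epsilon/2$. Each detector may therefore be replaced by $\mathcal A_G$ and an ideal detector. Undetected modes may be amplified as well. Equal amplification of all modes acts on the characteristic function as $\chi(\mathbf r)\to\chi(\sqrt G\,\mathbf r)e^{-(G-1)|\mathbf r|^2/4}$, so it commutes with every passive transformation. Working backwards from the last detection, we can move all the amplifiers to the input of the station. Consequently,
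\begin{equation}
(\mathcal A_{G_A}\otimes\mathcal A_{G_B})(\rho)\ \text{separable}\quad\Longrightarrow\quad
\rho^{\otimes m}\ \text{gives local correlations for all }m .
\label{local}
\end{equation}
A related transfer of noise between state and measurement is used in~\cite{jabbour}.

\section{Qubit portrait and Bell-type inequality}

Label the settings by strings $x,y\in\{0,1\}^n$. Setting $x$ fixes the angles $\boldsymbol\theta_x$ and a region $\mathcal L_x$ of readings of $A$. Setting $y$ fixes $\boldsymbol\theta'_y$ and $\mathcal L'_y$ for $B$. The two regions and their complements define the four components of a qubit portrait, the first of which is
\[
P_1(x,y)=\int_{\mathcal L_x\times\mathcal L'_y}\mathcal W(\mathbf X_A,\boldsymbol\theta_x;\mathbf X_B,\boldsymbol\theta'_y)\,d\mathbf X_A\,d\mathbf X_B .
\]
This is an unconditional probability, so every run is counted.

Let $\mu_0$ be the distribution in which the pairs $(x_i,y_i)$ are independent and equal $(0,0)$, $(1,0)$, $(0,1)$ with probabilities $\frac12$, $\frac14$, $\frac14$. To obtain $\mu_1$, sample from $\mu_0$ and replace one uniformly chosen pair by $(1,1)$. All local correlations satisfy
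\begin{equation}
\mathcal B_n=\sum_{x,y}\big[\mu_0(x,y)-36\,\mu_1(x,y)\big]P_1(x,y)\le e^{-n/32}.
\label{bell}
\end{equation}
This is a version of the Razborov inequality~\cite{razborov,laplante,barizien}. It is proved with these constants in Appendix~A.

Put $d=n+1$. As in~\cite{dewolf,barizien}, consider the vectors $u_x=(1,x)/\sqrt d$ and $v_y=(1,-y)/\sqrt d$ in $\mathbb C^d$, whose norms are at most one. Their scalar product is $1/d$ on the support of $\mu_0$ and zero on the support of $\mu_1$. Hence, for $c>0$,
\begin{equation}
P_1(x,y)=c\big[\langle u_x|v_y\rangle^2+\Delta_{xy}\big],\quad 0\le\Delta_{xy}\le\frac1{72d^2}
\quad\Longrightarrow\quad \mathcal B_n\ge\frac{c}{2d^2}.
\label{target}
\end{equation}

It is enough to find a violation with acceptance functions valued in $[0,1]$ in place of the indicators of the regions. Indeed, $\mathcal B_n$ is linear in the acceptance functions of $A$. It does not decrease if each of them is replaced by the indicator of the set where its coefficient is positive. The same can then be done for $B$.

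\subsection{Portraits with reference states}

Mixing a signal with a reference state and measuring conjugate quadratures gives the overlap of their Wigner functions~\cite{wodkiewicz}. The reference acts as a quantum input to the measurement, as in~\cite{buscemi}. Here we show that the reference can be selected by the angles alone.

\medskip\noindent
{\it Let $\phi_x$ be nonzero vectors of $m$ modes with $\|\phi_x\|\le1$. Let $h>0$, and let $\Gamma$ be a real positive $2\times2$ matrix with $\det\Gamma=1/4$. A station with a fixed auxiliary state, a fixed passive network and angles in $\{0,\pi/2\}$ can realize, for every setting $x$, the acceptance operator}
\begin{equation}
E_x=h^m\,\mathcal N_Y^{\otimes m}\big(|\phi_x\rangle\langle\phi_x|\big),\qquad
Y=\Big(\frac\epsilon2+h\Big)I+\epsilon\,\Gamma .
\label{effect}
\end{equation}

After a phase shift of the signal we may assume $\Gamma=\frac12{\rm diag}(\gamma,1/\gamma)$. Set $T=1/(1+\gamma)$. Take a finite probability space, with weights $\pi_w$, containing pairwise independent events $S_x$ of probability $T$. A product space always serves. For $T=1/2$ one may take $w$ uniform in $\{0,1\}^{n+1}$ and $S_x=\{w:\ w_0+\sum_ix_iw_i\ \text{is odd}\}$. Pairwise independence makes the vectors
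\[
O(w)=\sqrt{\pi_w},\qquad O_x(w)=\sqrt{\pi_w}\;\frac{\mathbf 1_{S_x}(w)-T}{\sqrt{T(1-T)}}
\]
orthonormal.

For each signal mode $a$, introduce one reference mode $b_x$ for every $x$. Completing these vectors to an orthogonal matrix gives a passive network whose outputs $c_w$ satisfy
\[
a=\sum_wO(w)\,c_w,\qquad b_x=\sum_wO_x(w)\,c_w .
\]
Its remaining inputs are in the vacuum.

For setting $x$, measure $q$ on the outputs $w\in S_x$ and $p$ on the others. From the readings $X_w$ form
\begin{align*}
R_q&=\frac1T\sum_{w\in S_x}\sqrt{\pi_w}\,X_w=q_a+\sqrt\gamma\,q_{b_x}+\text{noise},\\
R_p&=\frac1{1-T}\sum_{w\notin S_x}\sqrt{\pi_w}\,X_w=p_a-p_{b_x}/\sqrt\gamma+\text{noise}.
\end{align*}
These identities follow from $\sqrt{\pi}\,\mathbf 1_{S_x}=T\,O+\sqrt{T(1-T)}\,O_x$. All the other references cancel. The two noises are independent, with variances $\epsilon/(2T)$ and $\epsilon/(2(1-T))$. Their covariance matrix is thus $Y_0=\frac\epsilon2I+\epsilon\Gamma$, whatever the number of settings.

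Do this for all $m$ signal modes and collect the results in $\mathbf R\in\mathbb R^{2m}$. Prepare the $m$ modes $b_x$ so that their Wigner function, in the variables $\mathbf r'=(-\sqrt\gamma\,\mathbf q_{b_x},\,\mathbf p_{b_x}/\sqrt\gamma)$, is that of $\hat\phi_x=\phi_x/\|\phi_x\|$. This state is obtained from $\hat\phi_x$ by time reversal, parity and squeezing. Then $\mathbf R=\mathbf r_a-\mathbf r'+\text{noise}$. For a signal state $\varrho$, the overlap formula for Wigner functions gives the density of $\mathbf R$ as
\[
(2\pi)^{-m}\langle\hat\phi_x|D^\dagger(\mathbf R)\,\mathcal N_{Y_0}^{\otimes m}(\varrho)\,D(\mathbf R)|\hat\phi_x\rangle ,
\]
where $D$ is the displacement operator. Accept with probability $\|\phi_x\|^2e^{-|\mathbf R|^2/(2h)}$. Integration over $\mathbf R$ gives $h^m\langle\phi_x|\mathcal N_{Y_0+hI}^{\otimes m}(\varrho)|\phi_x\rangle$ for every $\varrho$, which proves Eq.~(\ref{effect}).

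\subsection{Reduction of the noise}

The noise in Eq.~(\ref{effect}) is suppressed by taking the references from a small subspace of many modes. We use the standard average over unitaries~\cite{horodecki,barizien}.

For a completely positive map $\Lambda$ on $2\times2$ matrices, with Kraus operators $L_s$, define
\[
t_1=\sum_{i,j}\langle i|\Lambda(|i\rangle\langle j|)|j\rangle=\sum_s|\Tr L_s|^2,\qquad
t_2=\Tr\Lambda(I)=\sum_s\Tr L_s^\dagger L_s .
\]
The Cauchy--Schwarz inequality gives $t_1\le2t_2$. Suppose that
\begin{equation}
t_1-t_2=2\,{\rm Re}\,\langle0|\Lambda(|0\rangle\langle1|)|1\rangle-\langle1|\Lambda(|0\rangle\langle0|)|1\rangle-\langle0|\Lambda(|1\rangle\langle1|)|0\rangle>0,
\label{good}
\end{equation}
and choose
\begin{equation}
m=\left\lceil\frac{\ln(432\,d^2)}{\ln(t_1/t_2)}\right\rceil=O(\ln n).
\label{m}
\end{equation}
Then $N=2^m\ge d$, so we can take a Haar-random isometry $V:\mathbb C^d\to\mathbb C^N$.

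By Schur's lemma, the average of $U^\dagger\Lambda^{\otimes m}(UXU^\dagger)U$ over $U\in U(N)$ has the form $\xi X+\xi'\,(\Tr X)I$. The quantities $t_1$ and $t_2$ are multiplicative under tensor products and unchanged by this average. Thus $t_1^m=N^2\xi+N\xi'$ and $t_2^m=N\xi+N^2\xi'$, that is,
\[
\xi=\frac{Nt_1^m-t_2^m}{N(N^2-1)},\qquad \xi'=\frac{Nt_2^m-t_1^m}{N(N^2-1)} .
\]
Restricting to $\mathbb C^d$ and writing $\vartheta=\xi'/\xi$, we obtain
\begin{gather}
\mathbb E_V\,V^\dagger\Lambda^{\otimes m}(VXV^\dagger)V=\xi\big[X+\vartheta\,(\Tr X)I\big],\label{twirl}\\
\xi\ge\frac12\Big(\frac{t_1}4\Big)^m,\qquad 0\le\vartheta\le2\Big(\frac{t_2}{t_1}\Big)^m\le\frac1{216\,d^2}.\nonumber
\end{gather}

\section{Critical efficiency for general states}

In this section, the first local model of section~3 is shown to be optimal.

\medskip\noindent
{\bf Result 1.} {\it Two homodyne stations can violate a Bell inequality if and only if $\eta_A>1/2$ and $\eta_B>1/2$. In that case, for every sufficiently large $n$, there is a pure state with finitely many modes and photons whose noisy tomogram, at angles in $\{0,\pi/2\}$, has qubit portraits with
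\[
\mathcal B_n\ge n^{-C}>e^{-n/32}.
\]
The constant $C$ depends only on the efficiencies.}

\medskip
Necessity was shown in section~3. For sufficiency, choose $\epsilon'$ with $\max(\epsilon_A,\epsilon_B)<\epsilon'<1$. Use Eq.~(\ref{effect}) with $\Gamma=I/2$ and $h_j=\epsilon'-\epsilon_j$ for $j=A,B$. Both stations then have $Y=\epsilon'I$. Let $\Lambda$ be the channel $\mathcal N_{\epsilon'I}$ with input and output restricted to the Fock states $|0\rangle$ and $|1\rangle$.

Put $\tau=1/(1+\epsilon')>1/2$. For coherent states, $\langle\alpha|\mathcal N_{\epsilon'I}(|\alpha'\rangle\langle\alpha'|)|\alpha\rangle=\tau e^{-\tau|\alpha-\alpha'|^2}$. The Fock matrix elements of the channel therefore have the generating function
\[
\tau\exp\big[(1-\tau)(|\alpha|^2+|\alpha'|^2)+\tau(\alpha^*\alpha'+\alpha\alpha'^*)\big].
\]
Its quadratic terms give
\[
t_1-t_2=2\tau^2-2\tau(1-\tau)=2\tau(2\tau-1)>0,
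\]
so condition~(\ref{good}) holds.

Take $m$ from Eq.~(\ref{m}). Let $V_A$ and $V_B$ be independent random isometries from $\mathbb C^d$ into the space of $m$ modes with at most one photon in each. The observers share the state
\[
|\Psi\rangle=\frac1{\sqrt d}\sum_{i=1}^dV_A|i\rangle\otimes V_B|i\rangle ,
\]
and use the vectors $\phi_x=V_Au_x$ and $\phi'_y=V_Bv_y$. Applying Eqs.~(\ref{effect}) and~(\ref{twirl}) on each side gives
\[
\mathbb E\,P_1(x,y)=\frac{(h_Ah_B)^m\xi^2}{d}\Big[\langle u_x|v_y\rangle^2+(2\vartheta+d\vartheta^2)\|u_x\|^2\|v_y\|^2\Big].
\]
Since $2\vartheta+d\vartheta^2\le3\vartheta\le1/(72d^2)$, Eq.~(\ref{target}) applies to this mean. By linearity, some fixed pair $V_A,V_B$ has
\begin{equation}
\mathcal B_n\ge\frac1{8d^3}\left(\frac{h_Ah_Bt_1^2}{16}\right)^m .
\label{value}
\end{equation}
As $m=O(\ln n)$, this is at least $n^{-C}$ for large $n$.

The references and the networks do not depend on the settings, so they can be made part of the source. The resulting state is pure. It has finitely many photons, because no squeezing is needed when $\gamma=1$. The observers only choose their angles and bin their readings. This proves Result~1.

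For $\eta_A=\eta_B=(1+\delta)/2$ with small $\delta$, take $\epsilon'=1/(1+\delta)$. Then $h_j$ and $\ln(t_1/t_2)$ are of order $\delta$. By Eqs.~(\ref{m}) and~(\ref{value}), a violation occurs with $n=O(\delta^{-1}\ln^2\delta^{-1})$. Each observer measures $2^{n+1}m$ modes.

\section{Critical efficiency for two-mode Gaussian states}

In this section, the second local model is shown to be optimal for every two-mode Gaussian state, pure or mixed.

\medskip\noindent
{\bf Result 2.} {\it Let $\rho$ be a two-mode Gaussian state, let $\eta_A,\eta_B>1/2$, and put $G_j=\eta_j/(2\eta_j-1)$. Homodyne stations sharing $\rho^{\otimes m}$ can violate a Bell inequality for some $m$ if and only if $(\mathcal A_{G_A}\otimes\mathcal A_{G_B})(\rho)$ is entangled, that is, if and only if the matrix $\bs^G$ of Eq.~(\ref{sigmaG}) satisfies inequality~(\ref{simon}). Fixed auxiliary states, fixed networks and qubit portraits at angles in $\{0,\pi/2\}$ suffice.}

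\medskip
Necessity is Eq.~(\ref{local}). For sufficiency, we first choose the matrices $\Gamma$ so that the noise in Eq.~(\ref{effect}) preserves the entanglement. We then extract a map obeying Eq.~(\ref{good}).

\subsection{Choice of the networks}

Put $\kappa_j=1-\epsilon_j>0$ and
\[
\widetilde\bs=K^{-1}\bs^GK^{-1}=\bs+\tfrac12(\epsilon_AI\oplus\epsilon_BI).
\]
By Simon's criterion for $\bs^G$, there is a vector $z=(z_A,z_B)\in\mathbb C^2\oplus\mathbb C^2$ with
\begin{equation}
2z^\dagger\widetilde\bs z<\kappa_Aw_A+\kappa_Bw_B,\qquad w_A=-iz_A^\dagger Jz_A,\quad w_B=iz_B^\dagger Jz_B .
\label{witness}
\end{equation}
The uncertainty relations for $\bs^G$ give $2z^\dagger\widetilde\bs z\ge|\kappa_Aw_A-\kappa_Bw_B|$. Hence both $w_A$ and $w_B$ are positive.

The real matrix $M_j={\rm Re}(z_jz_j^\dagger)$ is positive, with determinant $w_j^2/4$. Define
\[
\Gamma_j=\frac{w_j}4M_j^{-1},\qquad\text{so that}\qquad\det\Gamma_j=\frac14,\quad z_j^\dagger\Gamma_jz_j=\frac{w_j}2 .
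\]
Use these matrices in Eq.~(\ref{effect}), with a common $h$. The state $\rho'=(\mathcal N_{Y_A}\otimes\mathcal N_{Y_B})(\rho)$ has covariance matrix $\bs'=\bs+Y_A\oplus Y_B$. By Eq.~(\ref{witness}), we can fix $h>0$ so small that
\begin{equation}
z^\dagger(\bs'-\Gamma_A\oplus\Gamma_B)z=z^\dagger\widetilde\bs z-\tfrac12(\kappa_Aw_A+\kappa_Bw_B)+h|z|^2<0 .
\label{witness2}
\end{equation}

\subsection{Choice of the reference states}

The matrix $S=(2\Gamma_A)^{-1/2}\oplus(2\Gamma_B)^{-1/2}$ is symplectic. Choose local Gaussian unitaries such that $\rho''=(U_A\otimes U_B)^\dagger\rho'(U_A\otimes U_B)$ has zero means and covariance matrix $\bs''=S\bs'S$. The vector $z''=S^{-1}z$ has the same $w_j$ as $z$, and $|z''_j|^2=w_j$. This forces
\[
z''=\lambda_1^*\,\mathbf e_1+\lambda_2\,\mathbf e_2,\qquad
\mathbf e_1=\frac{(1,i,0,0)}{\sqrt2},\quad \mathbf e_2=\frac{(0,0,1,-i)}{\sqrt2}.
\]
After rescaling $z''$ we have $0<|\lambda_j|\le1$.

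Let $Q=I-(\bs''+I/2)^{-1}$. Since $1-1/s\le s-1$ for $s>0$, we have $Q\le\bs''-I/2$. Equation~(\ref{witness2}) then gives $z''^\dagger Qz''<0$.

The Husimi function of $\rho''$ provides the generating function of its Fock matrix elements,
\[
e^{|\alpha_1|^2+|\alpha_2|^2}\langle\alpha_1,\alpha_2|\rho''|\alpha_1,\alpha_2\rangle=c_0\exp\big(\tfrac12\mathbf r^TQ\,\mathbf r\big),\qquad c_0>0 .
\]
Here the phase-space point is $\mathbf r=\zeta+\zeta^*$, with $\zeta=\alpha_1^*\mathbf e_1+\alpha_2\mathbf e_2$. The exponent equals $\zeta^\dagger Q\zeta+{\rm Re}\,\zeta^TQ\zeta$. The first term consists of the monomials $|\alpha_1|^2$, $|\alpha_2|^2$, $\alpha_1\alpha_2$ and $\alpha_1^*\alpha_2^*$, and the second contains none of them. Comparing coefficients and setting $\alpha_j=\lambda_j$, we find
\begin{equation}
|\lambda_1|^2\rho''_{10,10}+|\lambda_2|^2\rho''_{01,01}+2\,{\rm Re}\big(\lambda_1\lambda_2\,\rho''_{00,11}\big)=c_0\,z''^\dagger Qz''<0 .
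\label{fock}
\end{equation}

Define injective contractions from $\mathbb C^2$ into one mode by
\[
F_A=U_A\big(|0\rangle\langle0|+\lambda_1|1\rangle\langle1|\big),\qquad
F_B=U_B\big(|0\rangle\langle0|-\lambda_2|1\rangle\langle1|\big).
\]
Let $\Lambda$ be the map with the positive Choi matrix
\[
\langle i'|\Lambda(|i\rangle\langle j|)|j'\rangle=\langle i,i'|(F_A\otimes F_B)^\dagger\rho'(F_A\otimes F_B)|j,j'\rangle .
\]
It is completely positive, and Eq.~(\ref{fock}) is exactly condition~(\ref{good}) for it.

Take $m$ from Eq.~(\ref{m}) and a single random isometry $V$. The observers share $\rho^{\otimes m}$ and use $\phi_x=F_A^{\otimes m}(Vu_x)^*$ and $\phi'_y=F_B^{\otimes m}Vv_y$. By Eq.~(\ref{effect}),
\[
P_1(x,y)=h^{2m}\langle\phi_x,\phi'_y|\rho'^{\otimes m}|\phi_x,\phi'_y\rangle
=h^{2m}\langle v_y|V^\dagger\Lambda^{\otimes m}\big(V|u_x\rangle\langle u_x|V^\dagger\big)V|v_y\rangle .
\]
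By Eq.~(\ref{twirl}), the mean over $V$ is $h^{2m}\xi\big[\langle u_x|v_y\rangle^2+\vartheta\|u_x\|^2\|v_y\|^2\big]$. Equation~(\ref{target}) then shows that some $V$ has
\[
\mathcal B_n\ge\frac1{4d^2}\left(\frac{h^2t_1}4\right)^m .
\]
As $m=O(\ln n)$, this exceeds $e^{-n/32}$ for large $n$. This proves Result~2.

\subsection{Evolution in the parametric amplifier}

For the states of section~2, up to local rotations, $\bs_1=\bs_2=(\bar n+\frac12)I$ and $\bs_{12}=\sqrt{\bar n(\bar n+1)}\,{\rm diag}(1,-1)$. After amplification the diagonal blocks become $[G_j(\bar n+\epsilon_j)+\frac12]I$, and $\bs_{12}$ is multiplied by $\sqrt{G_AG_B}$. Simon's criterion reduces to
\[
(\bar n+\epsilon_A)(\bar n+\epsilon_B)<\bar n(\bar n+1).
\]
For equal efficiencies this reads $\epsilon<\beta/(1+\beta)$. Copies of the state at time $t$ can therefore violate a Bell inequality with homodyne stations exactly when
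\begin{equation}
\eta>\eta_c(t)=\frac{1+\beta(t)}{1+2\beta(t)},
\label{etac}
\end{equation}
with $\beta(t)$ given by Eq.~(\ref{nbar}). In terms of the linear entropy $S_L=2\beta^2/(1+\beta^2)$ studied in~\cite{source}, the condition for $\eta>1/2$ is
\[
S_L(t)>\frac{2(1-\eta)^2}{(1-\eta)^2+(2\eta-1)^2}.
\]

As an example, take the parameters $\Omega=9$ and $k=2$ of~\cite{source}. For any initial coherent state, $\beta$ oscillates between $0$ and $4/9$ with period $\pi/\nu$, and $\eta_c$ falls to $13/17$ at half period. For the squeezed vacuum with $\beta_0=4/5$, $\beta$ reaches $56/61$, and $\eta_c$ oscillates between $9/13$ and $117/173$.

For strong squeezing, $\eta_c$ tends to $2/3$. No Gaussian source does better, whatever its number of modes. Indeed, $1/2<\eta\le2/3$ gives $G\ge2$ and hence $\bs^G\ge I/2$. The amplified state is then a mixture of coherent states, and Eq.~(\ref{local}) applies.

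\section{Conclusions}

We have shown that the critical efficiency of two-party homodyne Bell tests is exactly $1/2$. Qubit portraits of the tomogram at the angles $0$ and $\pi/2$ are enough to reach it.

For copies of a two-mode Gaussian state assisted by local references, we have obtained a necessary and sufficient condition in terms of the covariance matrix. It gives the critical efficiency~(\ref{etac}) throughout the evolution in the amplifier. For equal detectors, the limit for Gaussian sources is exactly $2/3$, so between $1/2$ and $2/3$ the shared light itself must be non-Gaussian.

These results fix the limits of principle and are not an experimental proposal. The constructions use very many modes and settings, and the encoding is shown to exist by averaging. The violation is large relative to the local bound but small in absolute value. We have not determined the critical efficiency for a single mode per observer, or for the CHSH inequality.

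\appendix
\section{Local bound of the Bell-type inequality}

The proof follows the conditioning method of~\cite{razborov,baryossef}. By convexity it is enough to take $P_1(x,y)=f(x)g(y)$ with $0\le f,g\le1$. Let $Z$ and $Z'$ be the means of $fg$ under $\mu_0$ and $\mu_1$, so that $\mathcal B_n=Z-36Z'$.

To sample $\mu_0$, choose $\ell\in\{A,B\}^n$ and $s\in\{0,1\}^n$ uniformly and independently. Put $(x_i,y_i)=(s_i,0)$ if $\ell_i=A$, and $(x_i,y_i)=(0,s_i)$ if $\ell_i=B$. For fixed $\ell$ define
\[
Z_\ell=\mathbb E_s[fg],\qquad c_{\ell,i}=\mathbb E_s[(-1)^{s_i}fg].
\]
If $Z_\ell>0$, put $\lambda_i=c_{\ell,i}/Z_\ell$. Jensen's inequality for the density $fg/Z_\ell\le1/Z_\ell$, together with $\cosh\lambda\le e^{\lambda^2/2}$, gives the standard estimate
\[
\sum_i\lambda_i^2\le\ln\mathbb E_s\Big[\frac{fg}{Z_\ell}\,e^{\sum_i\lambda_i(-1)^{s_i}}\Big]\le\ln\frac1{Z_\ell}+\frac12\sum_i\lambda_i^2 .
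\]
Thus $\sum_ic_{\ell,i}^2/Z_\ell\le2Z_\ell\ln(1/Z_\ell)$. We read $0/0$ as $0$. Averaging over $\ell$ and using concavity,
\begin{equation}
\sum_i\mathbb E_\ell\,\frac{c_{\ell,i}^2}{Z_\ell}\le2Z\ln\frac1Z .
\label{a1}
\end{equation}

Now fix $i$ and all $\ell_j$ with $j\ne i$. The remaining coordinates of $x$ and of $y$ depend on disjoint sets of bits $s_j$, so they are independent. Let $f_0,f_1$ be the means of $f$ over them with $x_i=0,1$, and define $g_0,g_1$ likewise. The means of $Z_\ell$ and of $c_{\ell,i}^2/Z_\ell$ over $\ell_i$ are
\[
\mathcal Z=\frac{2f_0g_0+f_1g_0+f_0g_1}4,\qquad
\mathcal I=\frac14\left[g_0\frac{(f_0-f_1)^2}{f_0+f_1}+f_0\frac{(g_0-g_1)^2}{g_0+g_1}\right].
\]
We claim that
\begin{equation}
\mathcal Z\le18f_1g_1+8\,\mathcal I .
\label{a2}
\end{equation}
By continuity we may assume $f_0g_0>0$. With $u=f_1/f_0$ and $v=g_1/g_0$, the claim becomes
\[
\psi(u)+\psi(v)+72uv\ge0,\qquad\psi(u)=7(1+u)+\frac{32}{1+u}-32 .
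\]
For all $u\ge0$ we have $\psi(u)\ge2\sqrt{224}-32>-9/4$. For $u\le1/4$ we have $\psi(u)\ge\psi(1/4)=2.35>9/4$. This settles the case $\min(u,v)\le1/4$. Otherwise $72uv>9/2$, and the claim follows again.

Average Eq.~(\ref{a2}) over the $\ell_j$ and over $i$. The mean of $f_1g_1$ is $Z'$, so Eq.~(\ref{a1}) gives
\[
Z\le18Z'+\frac{16}n\,Z\ln\frac1Z .
\]
If $Z>e^{-n/32}$, the last term is at most $Z/2$, and then $Z-36Z'\le0$. Otherwise $Z-36Z'\le Z\le e^{-n/32}$. This proves Eq.~(\ref{bell}).

\end{document}
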